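\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\s}{\mathfrak{S}}
\newcommand{\Inv}{\mathrm{Inv}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Double Schubert polynomials by Newton interpolation]
{Double Schubert polynomials of types B, C and D\\ by Newton interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ikeda, Mihalcea and Naruse that double
Schubert polynomials of types $\mathrm{B}$, $\mathrm{C}$ and $\mathrm{D}$
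exist, are unique, form an integral basis, and represent the equivariant
Schubert classes in every rank. Along a suitable reduced word, a divided
difference operator simply extracts a leading coefficient. The operators are
therefore unitriangular on the products of monomials with Schur's $Q$- or
$P$-functions, and the Schubert polynomials are obtained by inverting this
matrix. The formulas for the longest element and for the Grassmannian elements
follow by a vanishing argument.
\end{abstract}

\maketitle

\section{Introduction}

The Schubert classes of a flag variety $G/B$ are linked to one another by the
divided difference operators of Bernstein--Gelfand--Gelfand \cite{BGG} and
Demazure \cite{D}. A theory of Schubert polynomials asks for representatives
which are linked in the same way and do not depend on the rank of $G$. Lascoux
and Sch\"utzenberger \cite{LS1} found them in type $\mathrm{A}$. Billey and
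Haiman \cite{BH} found them in types $\mathrm{B}$, $\mathrm{C}$ and
$\mathrm{D}$, after adjoining Schur's $Q$-functions to the polynomial ring.
Ikeda, Mihalcea and Naruse \cite{IMN} then lifted the Billey--Haiman
polynomials to torus-equivariant cohomology.

Uniqueness of these polynomials is easy, and the work lies in their existence.
The known proofs start from an explicit formula: for the Grassmannian classes,
for the top class, or for a generating function of all the classes. The purpose
of this paper is to show that no such formula is needed. We use instead the
fact, which goes back to Newton, that the $k$-th divided difference of a
polynomial of degree at most $k$ is its coefficient in degree $k$. The one
operator which is not of type $\mathrm{A}$ turns a variable of a symmetric
function (two variables, in type $\mathrm{D}$) into an ordinary variable, so
Newton's fact applies to the symmetric functions as well. This makes the
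defining equations triangular.

\subsection{The groups and the rings}
Our conventions are those of \cite{IMN}. Let $W_\infty$ be the group of
permutations $w$ of $\Z\setminus\{0\}$ which satisfy $w(-j)=-w(j)$ and move
finitely many integers, and let $W_n$ be the subgroup fixing all $j>n$. Put
$s_0=(1,-1)$, $s_i=(i,i+1)(-i,-i-1)$ for $i\ge1$, and $s_{\hat1}=s_0s_1s_0$.
In types $\mathrm{B}$ and $\mathrm{C}$ the Weyl group is $\W_\infty=W_\infty$,
with simple reflections $s_0,s_1,s_2,\dots$. In type $\mathrm{D}$ it is the
subgroup $\W_\infty$ of elements with an even number of sign changes, with
simple reflections $s_{\hat1},s_1,s_2,\dots$. We write $\W_n=\W_\infty\cap W_n$,
and $\ell$ for the length function of $\W_\infty$.

Let $x,z,t$ be three infinite sequences of variables of degree one, and set
$z_{-j}=-z_j$ and $t_{-j}=-t_j$. Define
\[
Q(u)=\sum_{k\ge0}Q_k(x)u^k=\prod_{j\ge 1}\frac{1+x_ju}{1-x_ju},\qquad
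\Gamma=\Z[Q_1,Q_2,\dots],\qquad
\Gamma'=\Z[\tfrac12Q_1,\tfrac12Q_2,\dots].
\]
In type $\mathrm{C}$ let $\R_\infty=\Gamma[z,t]$ and $\kappa=2$. In types
$\mathrm{B}$ and $\mathrm{D}$ let $\R_\infty=\Gamma'[z,t]$ and $\kappa=1$. The
simple roots are $\alpha_0=\kappa t_1$, $\alpha_{\hat1}=t_1+t_2$, and
$\alpha_i=t_{i+1}-t_i$ for $i\ge1$.

\subsection{The existence theorem}
For a simple reflection $s_i$, let $s_i^z$ be the $\Z[t]$-algebra map which
sends $z_j$ to $z_{s_i(j)}$ and acts on a symmetric function $\varphi(x)$ by
\[
s_0^z\varphi=\varphi(z_1,x),\qquad
s_{\hat1}^z\varphi=\varphi(z_1,z_2,x),\qquad
s_i^z\varphi=\varphi\quad(i\ge1).
\]
Let $\omega$ be the involution of $\R_\infty$ which exchanges $z_j$ with $-t_j$
and fixes the symmetric functions. Put $s_i^t=\omega s_i^z\omega$ and
\[
\partial_if=\frac{f-s_i^zf}{\omega(\alpha_i)},\qquad
\delta_if=\omega\partial_i\omega f=\frac{f-s_i^tf}{\alpha_i}.
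\]
The main result is \cite[Thm.~1.1]{IMN}, together with the basis property.

\begin{thm}\label{thm:main}
There is exactly one family $\{\s_w\}_{w\in\W_\infty}$ in $\R_\infty$ such that
$\s_e=1$, every other $\s_w$ has constant term zero, and, for every simple
reflection $s_i$,
\begin{equation}\label{eq:main}
\partial_i\s_w=\begin{cases}\s_{ws_i}&\text{if }\ell(ws_i)<\ell(w),\\
0&\text{otherwise,}\end{cases}
\qquad
\delta_i\s_w=\begin{cases}\s_{s_iw}&\text{if }\ell(s_iw)<\ell(w),\\
0&\text{otherwise.}\end{cases}
\end{equation}
This family is a $\Z[t]$-basis of $\R_\infty$, and $\s_w$ is homogeneous of
degree $\ell(w)$.
\end{thm}

\subsection{Relation to Schubert classes}
For $v,w\in\W_n$, let $\sigma_w^{(n)}|_v\in\Z[t]$ be the restriction of the
equivariant Schubert class $\sigma_w^{(n)}$ to the fixed point $v$ of the flag
variety of rank $n$. For $v\in\W_\infty$, let $\Phi_v:\R_\infty\to\Z[t]$ be the
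$\Z[t]$-algebra map given by
\[
z_j\mapsto t_{v(j)},\qquad
\varphi(x)\mapsto\varphi(t_{q_1},\dots,t_{q_N},0,0,\dots),
\]
where $-q_1,\dots,-q_N$ are the negative numbers among $v(1),v(2),\dots$. The
geometric form of the main result is the following \cite[Thm.~6.3]{IMN}.

\begin{thm}\label{thm:loc}
We have $\Phi_v(\s_w)=\sigma_w^{(n)}|_v$ for all $v,w\in\W_n$. In particular
these restrictions are independent of $n$, and define an element
$\sigma_w^{(\infty)}$ of $\prod_{v\in\W_\infty}\Z[t]$. The map
$\Phi=(\Phi_v)_v$ is an isomorphism of graded $\Z[t]$-algebras from $\R_\infty$
onto the $\Z[t]$-span $H_\infty$ of the $\sigma_w^{(\infty)}$.
\end{thm}

\subsection{Closed formulas}
Let $P_\lambda(x|b)$ and $Q_\lambda(x|b)$ be Ivanov's factorial functions (see
\S\ref{ssec:factorial}). We write $F_\lambda(x|b)$ for $P_\lambda(x|0,b)$,
$Q_\lambda(x|b)$ or $P_\lambda(x|b)$ in type $\mathrm{B}$, $\mathrm{C}$ or
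$\mathrm{D}$ respectively. The first formula below is \cite[Thm.~1.2]{IMN}. The
second is due to Ikeda \cite{Ik} and Ikeda--Naruse \cite{IN}. It is an input to
the proof in \cite{IMN}, and here it is a consequence.

\begin{thm}\label{thm:formulas}
\begin{enumerate}
\item For the longest element $w_0^{(n)}$ of $\W_n$ we have
\[
\s_{w_0^{(n)}}=F_\Lambda(x|t_1,-z_1,\dots,t_{n-1},-z_{n-1}),
\]
where $\Lambda=(2n-1,\dots,3,1)$ in types $\mathrm{B,C}$ and
$\Lambda=(2n-2,\dots,4,2)$ in type $\mathrm{D}$.
\item For the Grassmannian element $w_\lambda$ of a strict partition $\lambda$
(see \S\ref{ssec:signed}) we have $\s_{w_\lambda}=F_\lambda(x|t)$.
\end{enumerate}
\end{thm}

\subsection{Comparison with earlier proofs}
We know of three earlier routes to Theorems \ref{thm:main} and \ref{thm:loc}.
The original one uses the Chevalley formula and transition equations to reduce
to the Grassmannian case, which is quoted from \cite{Ik,IN}. The second starts
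from the Pfaffian for the top class and shows that the resulting polynomials
are independent of the rank. See \cite[\S9]{IMN}, and Anderson--Fulton
\cite{AF} for a geometric version.

The third route, which we regard as the simplest so far, uses the nilCoxeter
algebra of Fomin--Stanley \cite{FS} and Fomin--Kirillov \cite{FK}. It is
carried out by Kirillov \cite{K}, Tamvakis \cite[\S7.3]{T1}, \cite{T2} and
Kirillov--Naruse \cite{KN}. One writes down a generating function and proves
its symmetry in $x$ from Yang--Baxter identities that depend on the type. One
then shows that its coefficients lie in $\R_\infty$, and verifies
\eqref{eq:main} with the help of the type $\mathrm{A}$ theory. The basis
property requires a further argument.

In the present proof, Lemmas \ref{lem:code} and \ref{lem:key} replace all of
these steps, and they give existence, integrality and the basis property at
once. We use no Yang--Baxter or Pfaffian identities, no Stanley symmetric
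functions, and no Schubert polynomials of type $\mathrm{A}$. The results quoted
for Theorem \ref{thm:main} are the classical relations \eqref{eq:nil} among
divided differences and the textbook facts (Q1)--(Q3) of \S\ref{ssec:Q}.
Theorem \ref{thm:loc} needs in addition the standard recursion
\eqref{eq:sigma}. On the other hand, our construction is recursive and involves
signs. It does not give the positive expansions of \cite{BH} and
\cite[\S8.5]{IMN}, and we do not treat positivity.

\subsection{Organization}
Sections \ref{sec:groups}--\ref{sec:actions} collect known preliminaries.
Theorem \ref{thm:main} is proved in Section \ref{sec:construction}, Theorem
\ref{thm:loc} in Section \ref{sec:loc}, and Theorem \ref{thm:formulas} in
Section \ref{sec:formulas}. A reader interested only in Theorem \ref{thm:main}
may skip \S\ref{ssec:classes} and \S\ref{ssec:factorial}.

\subsection{Note on sources}
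It is known that Schubert polynomials are unitriangular with respect to a code.
Billey and Haiman \cite{BH} proved their basis theorem by finding the leading
terms of their explicit formulas, and Smirnov and Tutubalina \cite{ST} did so
with pipe dreams. Our contribution is to prove triangularity directly for the
operators, before any polynomial has been constructed, and to derive the rest
from it.

The closest work in spirit is that of Nadeau, Spink and Tewari \cite{NST}. They
prove existence in type $\mathrm{A}$ without a top class, by means of creation
operators and a dimension count, and they pass from duality to the equations
for $\partial_i$ in the same way as we do. The functionals $\Phi_e\partial_w$
are those of the interpolation formulas in \cite{LS2} and \cite[\S8.4]{IMN},
and defining Schubert classes as a dual basis goes back to \cite{BGG,KK}.
Identifying a polynomial by its zeros, as in Section \ref{sec:formulas}, is the
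method of Okounkov \cite{O} and Ivanov \cite{Iv}. It is applied to the top
class in a fixed rank in \cite[\S9]{IMN}.

\section{Weyl groups and Schubert classes}\label{sec:groups}

\subsection{Roots}\label{ssec:roots}
The group $W_\infty$ acts on $\Z[t]$ by $w(t_j)=t_{w(j)}$. For nonzero integers
$i\ne\pm j$, the root $t_j-t_i$ is positive if and only if $j>i$. In types
$\mathrm{B}$ and $\mathrm{C}$ there are also the roots $\kappa t_j$, which are
positive for $j>0$. The length $\ell(w)$ is the number of positive roots that
$w$ makes negative. Let $\Inv(w)$ be the set of positive roots that $w^{-1}$
makes negative. If $\ell(ws_i)>\ell(w)$, then
$\Inv(ws_i)=\Inv(w)\sqcup\{w(\alpha_i)\}$.

\subsection{One-line notation}\label{ssec:signed}
We identify $w$ with the sequence of its \emph{entries} $w(1),w(2),\dots$, and
write $\bar q$ for $-q$. Right multiplication by $s_i$, $i\ge1$, exchanges the
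entries in positions $i$ and $i+1$. Right multiplication by $s_0$ negates the
first entry, and by $s_{\hat1}$ exchanges and negates the first two.

An element is \emph{Grassmannian} if its entries increase. These elements
correspond bijectively to the strict partitions
$\lambda=(\lambda_1>\dots>\lambda_r>0)$. In types $\mathrm{B,C}$, the negative
entries of $w_\lambda$ are the numbers $-\lambda_j$. In type $\mathrm{D}$, we
first append a part $0$ to $\lambda$ if $r$ is odd, and the negative entries of
$w_\lambda$ are then the numbers $-(\lambda_j+1)$.

\subsection{Equivariant Schubert classes}\label{ssec:classes}
Let $G$ be $SO(2n+1)$, $Sp(2n)$ or $SO(2n)$, with opposite Borel subgroups
$B,B^-$ and maximal torus $T=B\cap B^-$. The class
$\sigma_w^{(n)}\in H_T^*(G/B)$ is that of the closure of $B^-wB/B$. It is
determined by its restrictions to the fixed points, and for $v,w,s_i\in\W_n$
these satisfy
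\begin{equation}\label{eq:sigma}
\sigma_w^{(n)}|_e=\delta_{w,e},\qquad
\sigma_w^{(n)}|_{vs_i}-\sigma_w^{(n)}|_v=
\begin{cases}v(\alpha_i)\,\sigma_{ws_i}^{(n)}|_v&\text{if }\ell(ws_i)<\ell(w),\\
0&\text{otherwise.}\end{cases}
\end{equation}
This holds for every flag variety \cite{KK,A}; see also \cite{Bi}. A $\delta$
with two subscripts always denotes the Kronecker symbol.

\section{Ordinary and factorial $Q$-functions}\label{sec:Q}

\subsection{Schur's functions}\label{ssec:Q}
For a strict partition $\lambda$ with $r$ parts, let $P_\lambda(x)$ and
$Q_\lambda(x)=2^rP_\lambda(x)$ be Schur's symmetric functions. They are
homogeneous of degree $|\lambda|$. We use the following facts
\cite[III.2, III.8]{Mac}.
\begin{itemize}
\item[(Q1)] $\Gamma\otimes\Q=\Gamma'\otimes\Q$ is the polynomial ring in the odd
power sums $p_1,p_3,\dots$.
\item[(Q2)] The lexicographically greatest monomial of $P_\lambda$ is
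$x^\lambda$, and its coefficient is $1$.
\item[(Q3)] The $Q_\lambda$ are a $\Z$-basis of $\Gamma$, and the $P_\lambda$
are a $\Z$-basis of $\Gamma'$.\footnote{The statement for $\Gamma'$ follows
from the theory for $\Gamma$. By (Q2), every element of $\Gamma\otimes\Q$ with
integer coefficients is an integral combination of the $P_\mu$. The products
$P_{\lambda_1}\cdots P_{\lambda_r}$ are unitriangular in the $P_\mu$, since the
products $Q_{\lambda_1}\cdots Q_{\lambda_r}$ are unitriangular in the $Q_\mu$.}
\end{itemize}
Put $F_\lambda=\kappa^rP_\lambda$. By (Q3), the products $z^aF_\lambda$, with
$z^a$ a monomial in $z$, are a $\Z[t]$-basis of $\R_\infty$.

\subsection{Ivanov's functions}\label{ssec:factorial}
For polynomials $g_1,\dots,g_r$ in one variable $y$, put
\begin{equation}\label{eq:bracket}
\langle g_1,\dots,g_r\rangle_N=\sum_{i_1,\dots,i_r}\ \prod_{k=1}^r
\Bigl(g_k(x_{i_k})\prod_{j\notin\{i_1,\dots,i_k\}}
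\frac{x_{i_k}+x_j}{x_{i_k}-x_j}\Bigr),
\end{equation}
where $i_1,\dots,i_r$ are distinct, and they and $j$ range over
$\{1,\dots,N\}$. The definition of $P_\lambda$ in \cite[III.2]{Mac} reads
$P_\lambda(x_1,\dots,x_N)=\langle y^{\lambda_1},\dots,y^{\lambda_r}\rangle_N$.
Ivanov's polynomial $P_\lambda(x_1,\dots,x_N|b)$ is obtained by replacing each
power $y^k$ with $(y-b_1)\cdots(y-b_k)$. The next lemma is known \cite{Iv,IN},
and we include its proof.

\begin{lem}\label{lem:factorial}
There is a function
$P_\lambda(x|b)=P_\lambda+\sum_{\mu\subsetneq\lambda}c_\mu P_\mu$, with
$c_\mu\in\Z[b]$, which specializes to $P_\lambda(x_1,\dots,x_N|b)$ for every
even $N$. If $b_1=0$, it does so for every $N$, and each $\mu$ that occurs has
$r$ parts.
\end{lem}

\begin{proof}
The expression \eqref{eq:bracket} is multilinear and alternating in the $g_k$.
Hence $P_\lambda(x_1,\dots,x_N|b)-P_\lambda(x_1,\dots,x_N)$ is a combination,
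independent of $N$, of terms $\langle y^{\mu_1},\dots,y^{\mu_r}\rangle_N$ with
$\mu_1>\dots>\mu_r\ge0$ and $\mu\subsetneq\lambda$. If $\mu_r>0$, as is always
the case when $b_1=0$, the term is $P_\mu$. If $\mu_r=0$, we sum over $i_r$
first, using
\[
\sum_{i=1}^m\prod_{j\ne i}\frac{y_i+y_j}{y_i-y_j}=\frac{1-(-1)^m}{2}
\]
with $m=N-r+1$. (To see this identity, expand $\prod_j(u+y_j)/(u-y_j)$ in
partial fractions and put $u=0$.) For even $N$, the term is therefore
$P_{(\mu_1,\dots,\mu_{r-1})}$ if $r$ is even, and $0$ if $r$ is odd.
\end{proof}

By definition $Q_\lambda(x|b)=2^rP_\lambda(x|0,b)$. So in every type
$F_\lambda(x|b)-F_\lambda$ is a $\Z[b]$-combination of the $F_\mu$ with
$\mu\subsetneq\lambda$.

\section{The operators on $\R_\infty$}\label{sec:actions}

In this section we record the formal properties of the operators. They reduce
to the case of a polynomial ring by a change of variables which comes from
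\cite{BH,FK}.

\begin{lem}\label{lem:formal}
\begin{enumerate}
\item The operators $\partial_i$ and $\delta_j$ preserve $\R_\infty$ and lower
degrees by one, and $\partial_i\delta_j=\delta_j\partial_i$.
\item The product $\partial_w=\partial_{i_1}\cdots\partial_{i_l}$ is the same
for all reduced words $w=s_{i_1}\cdots s_{i_l}$, and
\begin{equation}\label{eq:nil}
\partial_u\partial_w=\begin{cases}
\partial_{uw}&\text{if }\ell(uw)=\ell(u)+\ell(w),\\
0&\text{otherwise.}\end{cases}
\end{equation}
\item For $f\in\R_\infty$ and $v\in\W_\infty$ we have
\begin{align}
\Phi_{vs_i}(f)&=\Phi_v(f)+v(\alpha_i)\,\Phi_v(\partial_if),\label{eq:right}\\
\Phi_e(\delta_if)&=\delta_i\bigl(\Phi_e(f)\bigr)
+s_i\bigl(\Phi_e(\partial_if)\bigr).\label{eq:left}
\end{align}
\end{enumerate}
\end{lem}

\begin{proof}
Choose $n$ such that $\W_n$ contains the group elements involved, and put
\[
\tilde p_k=p_k(x)+\tfrac12\sum_{j=1}^n(z_j^k-t_j^k)\qquad(k\text{ odd}).
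\]
By (Q1), $\R_\infty\otimes\Q$ is the polynomial ring in the $\tilde p_k$, $z$
and $t$. For $s_i,v\in\W_n$, each $\tilde p_k$ is fixed by $s_i^z$ and $s_i^t$
and is killed by $\Phi_v$. In these coordinates, then, $s_i^z$ is the usual
reflection of the $z$'s, $s_i^t$ is the usual reflection of the $t$'s, and
$\Phi_v$ is the substitution $\tilde p_k=0$, $z_j=t_{v(j)}$.

It follows that $\partial_i$ and $\delta_j$ commute. Part (2) becomes the
classical statement about divided differences on a polynomial ring
\cite{BGG,D}. We also see that $\Phi_{vs_i}=\Phi_vs_i^z$ and
$\Phi_es_i^t=s_i\Phi_{s_i}$. The first of these gives \eqref{eq:right}, because
$\Phi_v(\omega(\alpha_i))=-v(\alpha_i)$. The second then gives
\[
\Phi_e(s_i^tf)=s_i\bigl(\Phi_e(f)+\alpha_i\Phi_e(\partial_if)\bigr)
=s_i\bigl(\Phi_e(f)\bigr)-\alpha_i\,s_i\bigl(\Phi_e(\partial_if)\bigr),
\]
which is \eqref{eq:left}.

It remains to check that $\partial_i$, and with it
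$\delta_i=\omega\partial_i\omega$, preserves $\R_\infty$. By the Leibniz rule
it is enough to consider the generators $z_j$ and $\frac\kappa2Q_k$. We have
$\partial_iz_j\in\Z$, $\partial_iQ(u)=0$ for $i\ge1$, and
\[
\frac\kappa2\,\partial_0Q(u)=\frac{u\,Q(u)}{1-z_1u},\qquad
\frac12\,\partial_{\hat1}Q(u)=\frac{u\,Q(u)}{(1-z_1u)(1-z_2u)}.\qedhere
\]
\end{proof}

\section{Construction of the double Schubert polynomials}\label{sec:construction}

\subsection{Codes}
A \emph{code} is a pair $c=(a,\lambda)$, where $a=(a_1,a_2,\dots)$ is a
finitely supported sequence of nonnegative integers and $\lambda$ is a strict
partition. Put $m_c=z^aF_\lambda$. We order the monomials $z^ax^b$
lexicographically, reading their exponents in the order
\[
\dots,\ a_3,\ a_2,\ a_1,\ b_1,\ b_2,\ b_3,\ \dots.
\]
We order the codes in the same way as the monomials $z^ax^\lambda$, and denote
this total order by $\prec$.

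For $p\ge1$ and $k\ge0$, let $\gamma_{p,k}$ be the word
$s_{p+k-1}\cdots s_{p+1}s_p$, which has $k$ letters. The \emph{blocks} of
$\lambda$ are the words
\[
\beta_j=\gamma_{1,\lambda_j-1}\,s_0\quad(\text{types }\mathrm{B,C}),\qquad
\beta_j=\gamma_{1,\lambda_{2j}}\,\gamma_{2,\lambda_{2j-1}-1}\,s_{\hat1}
\quad(\text{type }\mathrm{D}).
\]
There is one block for each part in types $\mathrm{B,C}$. In type $\mathrm{D}$
there is one for each pair of parts, with a part $0$ appended if necessary. To
the code $c$ we attach the word
\begin{equation}\label{eq:word}
(\cdots\beta_2\,\beta_1)\,(\gamma_{1,a_1}\,\gamma_{2,a_2}\cdots),
\end{equation}
which has $\deg m_c$ letters. Let $w_c\in\W_\infty$ be its product, and let
$D_c$ be the operator obtained from it by replacing each $s_i$ with
$\partial_i$.

Theorem \ref{thm:main} rests on two lemmas, which are proved in
\S\ref{ssec:pfcode} and \S\ref{ssec:pfkey}. The first is the familiar normal
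form of a signed permutation.

\begin{lem}\label{lem:code}
The map $c\mapsto w_c$ is a bijection from the set of codes to $\W_\infty$.
\end{lem}

\begin{lem}[Triangularity]\label{lem:key}
We have $D_c\,m_c=1$, and $D_c\,m_{c'}=0$ whenever $c'\prec c$.
\end{lem}

Since $D_c\neq0$, the word \eqref{eq:word} is reduced, by \eqref{eq:nil}. Thus
$D_c=\partial_{w_c}$ and $\ell(w_c)=\deg m_c$. From now on we use Lemma
\ref{lem:code} to index the basis $\{m_c\}$ by $\W_\infty$ and to transfer the
order $\prec$ to $\W_\infty$.

\subsection{The dual basis}
Consider the $\Z[t]$-linear maps $\theta_u=\Phi_e\partial_u:\R_\infty\to\Z[t]$,
and the sets
\[
A(w)=\{u\in\W_\infty\mid u\prec w,\ \ell(u)\le\ell(w)\}.
\]
Each $A(w)$ is finite. Indeed, if $m_w$ involves no $z_j$ with $j>p$, then
neither does $m_u$ for $u\prec w$, and the degree of $m_u$ is bounded. Moreover
$A(u)\subsetneq A(w)$ for $u\in A(w)$. So the following recursion terminates.

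\begin{Def}\label{def:S}
For $w\in\W_\infty$, set
$\displaystyle\s_w=m_w-\sum_{u\in A(w)}\theta_u(m_w)\,\s_u$.
\end{Def}

\begin{prop}\label{prop:dual}
The element $\s_w$ is homogeneous of degree $\ell(w)$, and
$\theta_u(\s_w)=\delta_{u,w}$. The $\s_w$ are a $\Z[t]$-basis of $\R_\infty$,
and every $f\in\R_\infty$ satisfies
\begin{equation}\label{eq:newton}
f=\sum_{u\in\W_\infty}\theta_u(f)\,\s_u.
\end{equation}
\end{prop}

\begin{proof}
We use induction on the size of $A(w)$. Homogeneity is clear. By the induction
hypothesis, $\theta_u(\s_w)=0$ for $u\in A(w)$, and
$\theta_u(\s_w)=\theta_u(m_w)$ for $u\notin A(w)$. In the second case we have
$u=w$, or $u\succ w$, or $\ell(u)>\ell(w)$. Then
$\partial_um_w=\delta_{u,w}$, by Lemma \ref{lem:key} or by degree. This proves
the duality, and hence the linear independence of the $\s_w$. Their span
contains every $m_w$ by definition, so they form a basis, and
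\eqref{eq:newton} follows.
\end{proof}

\begin{example}
In type $\mathrm{C}$ we have $A(2\bar1)=\{12,\,\bar12,\,\bar21,\,21\}$, and the
recursion runs as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|l|}
\hline
w&\text{word}&m_w&\s_w\\ \hline
12&\emptyset&1&1\\
\bar12&s_0&Q_1&Q_1\\
\bar21&s_1s_0&Q_2&Q_2-t_1\s_{\bar12}=Q_2-t_1Q_1\\
21&s_1&z_1&z_1-t_1\s_{12}+\s_{\bar12}=Q_1+z_1-t_1\\
2\bar1&s_0s_1&z_1Q_1&z_1Q_1+t_1\s_{\bar12}+\s_{\bar21}=Q_2+z_1Q_1\\ \hline
\end{array}
\]
These values agree with the tables in \cite{IMN}.
\end{example}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
(Existence) We have $\s_e=1$, so by Proposition \ref{prop:dual} only
\eqref{eq:main} remains to be checked. We compute the coefficients
\eqref{eq:newton} of its left-hand sides. By \eqref{eq:nil} and duality,
\[
\theta_u(\partial_i\s_w)=\Phi_e(\partial_u\partial_i\s_w)
\]
equals $1$ if $us_i=w$ and $\ell(u)<\ell(w)$, and equals $0$ otherwise. This is
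the equation for $\partial_i$. Next, $\delta_i$ commutes with $\partial_u$ and
kills the constant $\theta_u(\s_w)$. So \eqref{eq:left}, applied to
$f=\partial_u\s_w$, gives
\[
\theta_u(\delta_i\s_w)=s_i\bigl(\Phi_e(\partial_i\partial_u\s_w)\bigr).
\]
This equals $1$ if $s_iu=w$ and $\ell(u)<\ell(w)$, and equals $0$ otherwise,
which is the equation for $\delta_i$.

(Uniqueness) Let $\{\s'_w\}$ be another solution. By induction on $\ell(w)$,
the difference $f=\s_w-\s'_w$ is killed by all $\partial_i$ and $\delta_i$. By
\eqref{eq:newton} we have $f=\theta_e(f)\in\Z[t]$. Thus $f$ is a polynomial
which is symmetric in the infinitely many variables $t_j$. It is therefore
equal to its constant term, which is zero.
\end{proof}

\begin{remark}
Two further properties follow as in \cite[\S8.1]{IMN}. The family
$\{\omega(\s_{w^{-1}})\}$ satisfies the same conditions as $\{\s_w\}$, so
$\s_w(z,t;x)=\s_{w^{-1}}(-t,-z;x)$. Setting $t=0$ in the equations for
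$\partial_i$ gives the equations that define the Billey--Haiman polynomials.
\end{remark}

\subsection{Proof of Lemma \ref{lem:code}}\label{ssec:pfcode}

\begin{proof}
Right multiplication by $\gamma_{p,k}$ moves the entry in position $p+k$ to
position $p$, and keeps the other entries in order. Start from the identity and
multiply by the factors of \eqref{eq:word} from left to right.

In types $\mathrm{B,C}$, the block $\beta_j$ moves the entry $\lambda_j$ to the
front and negates it. In type $\mathrm{D}$, it moves the entries
$\lambda_{2j}+1$ and $\lambda_{2j-1}+1$ to the front, exchanges them and
negates them. In both cases these entries have not been touched by the earlier
blocks, because $\lambda$ is strict. So the product of the blocks is
$w_\lambda$.

After this, the factor $\gamma_{p,a_p}$ puts in position $p$ the $(a_p+1)$-th
smallest of the entries in positions $p,p+1,\dots$, and leaves the others among
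them in increasing order. Hence $w_c=w$ if and only if $w_\lambda$ is the
increasing rearrangement of $w$ and $a_p=\#\{j>p\mid w(j)<w(p)\}$ for all $p$.
Each $w$ satisfies these conditions for exactly one code.
\end{proof}

\subsection{Proof of Lemma \ref{lem:key}}\label{ssec:pfkey}

\begin{proof}
Write $[M]f$ for the coefficient of $M$ in $f$, and put
$D_{p,k}=\partial_{p+k-1}\cdots\partial_p$. Induction on $k$ gives
\[
D_{p,k}\,\frac1{1-z_pu}=\frac{u^k}{(1-z_pu)\cdots(1-z_{p+k}u)}.
\]
So $D_{p,k}\,z_p^j$ is $0$ for $j<k$ and $1$ for $j=k$. This is Newton's rule:
\begin{itemize}
\item[(N)] If $g$ involves no $z_j$ with $j>p$, and has degree at most $k$ in
$z_p$, then $D_{p,k}\,g=[z_p^k]g$.
\end{itemize}

Let $c=(a,\lambda)$, where $\lambda$ has $r$ nonzero parts. Say that an element
$f\in\R_\infty$ not involving $t$ is \emph{bounded by $c$} if none of its
monomials is greater than $z^ax^\lambda$. We claim that
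\begin{equation}\label{eq:extract}
D_cf=\kappa^{-r}\,[z^ax^\lambda]f\qquad\text{if $f$ is bounded by $c$.}
\end{equation}
The lemma follows from this and (Q2). We prove \eqref{eq:extract} by induction
on the number of letters in \eqref{eq:word}, applying the rightmost factor to
$f$. If the word is empty, then $f$ is a constant and the claim is clear.

Suppose that $a\ne0$, and let $p$ be the largest index with $a_p>0$. Then $f$
involves no $z_j$ with $j>p$, and has degree at most $a_p$ in $z_p$. By (N),
\[
D_{p,a_p}f=[z_p^{a_p}]f.
\]
This is bounded by the code in which $a_p$ is replaced by $0$.

Suppose that $a=0$ and $\lambda\neq\emptyset$. Then $f=f(x)$ is a symmetric
function of degree at most $\lambda_1$ in each variable. In types
$\mathrm{B,C}$ we have $\partial_0f=(f(z_1,x)-f(x))/(\kappa z_1)$, so (N) gives
\[
D_{1,\lambda_1-1}\,\partial_0f=\kappa^{-1}\,[z_1^{\lambda_1}]f(z_1,x).
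\]
This is bounded by $(0,(\lambda_2,\lambda_3,\dots))$.

In type $\mathrm{D}$ we have
$\partial_{\hat1}f=(f(z_2,z_1,x)-f(x))/(z_2+z_1)$. This has degree at most
$\lambda_1-1$ in $z_2$, and its coefficient in that degree is
$[z_2^{\lambda_1}]f(z_2,z_1,x)$. Since $f$ is bounded by $c$, this coefficient
has degree at most $\lambda_2$ in $z_1$. Using (N) twice, we get
\[
D_{1,\lambda_2}\,D_{2,\lambda_1-1}\,\partial_{\hat1}f
=[z_2^{\lambda_1}z_1^{\lambda_2}]f(z_2,z_1,x).
\]
This is bounded by $(0,(\lambda_3,\lambda_4,\dots))$.

In each case the rest of the word \eqref{eq:word} is the word of the smaller
code just named, and the induction hypothesis gives \eqref{eq:extract}.
\end{proof}

\section{Localization}\label{sec:loc}

\subsection{Vanishing properties}
The two lemmas here are consequences of \eqref{eq:right}.

\begin{lem}\label{lem:vanish}
If $f\in\R_\infty$ has degree at most $d$, and $\Phi_v(f)=0$ whenever
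$\ell(v)\le d$, then $f=0$.
\end{lem}

\begin{proof}
By \eqref{eq:right}, if $\Phi_v(g)=0$ for all $v$ with $\ell(v)\le k$, then
$\Phi_v(\partial_ig)=0$ for all $v$ with $\ell(v)\le k-1$. Hence
$\theta_u(f)=0$ for $\ell(u)\le d$. For $\ell(u)>d$ the same is true by degree.
Now apply \eqref{eq:newton}.
\end{proof}

\begin{lem}\label{lem:diag}
If $\ell(v)\le\ell(w)$, then
$\Phi_v(\s_w)=\delta_{v,w}\prod_{\alpha\in\Inv(w)}\alpha$.
\end{lem}

\begin{proof}
For $v=e$ this is part of Proposition \ref{prop:dual}. Otherwise write
$v=v's_i$ with $\ell(v')<\ell(v)$. By induction $\Phi_{v'}(\s_w)=0$, so
$\Phi_v(\s_w)=v'(\alpha_i)\Phi_{v'}(\partial_i\s_w)$. By \eqref{eq:main} and
induction, this is zero unless $ws_i=v'$. In that case it is the product of the
roots in $\Inv(v')\sqcup\{v'(\alpha_i)\}=\Inv(w)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:loc}}

\begin{proof}
We have $\Phi_e(\s_w)=\delta_{w,e}$. By \eqref{eq:right} and \eqref{eq:main},
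the polynomials $\Phi_v(\s_w)$ also satisfy the recursion in \eqref{eq:sigma}.
Induction on $\ell(v)$ gives $\Phi_v(\s_w)=\sigma_w^{(n)}|_v$ for all
$v,w\in\W_n$. So the algebra map $\Phi$, which preserves degrees, sends the
basis $\{\s_w\}$ to $\{\sigma_w^{(\infty)}\}$, and its image is $H_\infty$. It
is injective by Lemma \ref{lem:vanish}.
\end{proof}

\section{The longest element and the Grassmannian elements}\label{sec:formulas}

\subsection{A length estimate}
Put $k_0=1$ in types $\mathrm{B,C}$ and $k_0=2$ in type $\mathrm{D}$. The
longest element $w_0^{(n)}$ is the only element of $\W_n$ which sends $k$ to
$-k$ for $k_0\le k\le n$. Its length is
\[
d_n=\sum_{k=k_0}^n(2k-k_0).
\]
In type $\mathrm{D}$ we extend $\ell$ to all of $W_\infty$, by counting the
positive roots of type $\mathrm{D}$ that are made negative. A sequence of
distinct positions $(p_k)_{k_0\le k\le n}$ is \emph{admissible} for
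$v\in W_\infty$ if $p_k\ge k$ and $v(p_k)\le-k$ for all $k$. (This is a form of
the rank conditions in \cite{AF}.) The following lemma is proved in
\S\ref{ssec:pflength}.

\begin{lem}\label{lem:length}
If $(p_k)$ is admissible for $v$, then $\ell(v)\ge d_n$. If equality holds,
then $v\in W_n$, and $p_k=k$ and $v(k)=-k$ for $k_0\le k\le n$.
\end{lem}

\subsection{Proof of Theorem \ref{thm:formulas}}

\begin{proof}
In type $\mathrm{D}$, every $v\in\W_\infty$ has an even number of negative
entries. So in all types, Lemma \ref{lem:factorial} lets us evaluate $\Phi_v$
on a factorial function by the sum \eqref{eq:bracket}, with one variable $t_q$
for each negative entry $-q$ of $v$. These variables are distinct, so no
denominator vanishes.

(1) Let $K\in\R_\infty$ be the right-hand side of the formula. It has degree
$d_n$, and it is given by $\langle g_n,\dots,g_{k_0}\rangle$, where
\[
g_k(y)=\kappa y\prod_{j=1}^{k-1}(y-t_j)(y+z_j)\quad(\mathrm{B,C}),\qquad
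g_k(y)=\prod_{j=1}^{k-1}(y-t_j)(y+z_j)\quad(\mathrm{D}).
\]
The terms of $\Phi_v(K)$ are indexed by the sequences $(p_k)$ of distinct
positions of negative entries of $v$. Write $v(p_k)=-q_k$. In the corresponding
term, $g_k$ is evaluated at $y=t_{q_k}$ and $z_j=t_{v(j)}$. If $q_k<k$, its
factor $y-t_{q_k}$ vanishes. If $p_k<k$, its factor $y+z_{p_k}$ vanishes. So
only admissible sequences contribute.

Suppose that $\ell(v)\le d_n$. By Lemma \ref{lem:length}, $\Phi_v(K)=0$ unless
$v=w_0^{(n)}$, and then only the term with $p_k=k$ remains. To this term a pair
$1\le j<k\le n$ contributes
\[
(t_k-t_j)^2\,\frac{t_k+t_j}{t_k-t_j}\quad\text{if }v(j)=-j,\qquad
(t_k-t_j)(t_k+t_j)\quad\text{if }v(j)=j,
\]
which is $t_k^2-t_j^2$ in either case. In types $\mathrm{B,C}$ there are also
the factors $\kappa t_k$. The term is therefore the product of all positive
roots of rank $n$, that is, of $\Inv(w_0^{(n)})$. By Lemma \ref{lem:diag},
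$\Phi_v(K-\s_{w_0^{(n)}})=0$ whenever $\ell(v)\le d_n$. Lemma \ref{lem:vanish}
gives $K=\s_{w_0^{(n)}}$.

(2) Every element of $A(w_\lambda)$ has the form $w_\mu$ with
$\mu\not\supset\lambda$, and $A(w_\lambda)$ contains all $w_\mu$ with
$\mu\subsetneq\lambda$. By Lemma \ref{lem:factorial} and Definition
\ref{def:S}, we can write
\[
F_\lambda(x|t)-\s_{w_\lambda}=\sum_{u\in A(w_\lambda)}c_u\s_u,\qquad
c_u\in\Z[t].
\]
A nonzero term of $\Phi_{w_\mu}(F_\lambda(x|t))$ requires distinct indices
$i_k$ with $\mu_{i_k}\ge\lambda_k$ for all $k$, and this forces
$\mu\supset\lambda$. With Lemma \ref{lem:diag}, it follows that $\Phi_u$ kills
the left-hand side for every $u\in A(w_\lambda)$. If some $c_u$ were nonzero,
we could choose such a $u$ of least length and obtain $c_u\Phi_u(\s_u)=0$,
contrary to Lemma \ref{lem:diag}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:length}}\label{ssec:pflength}

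\begin{proof}
We use induction on $n$, starting from $n=k_0-1$, where $d_n=0$. If
$\ell(v)=0$, then $v(j)>|v(i)|$ for all $0<i<j$, so $v\in W_1$. In types
$\mathrm{B,C}$ we also have $v(1)>0$, so $v=e$. This settles the initial case.

Let $n\ge k_0$. Put $p=p_n$ and $q=-v(p)$, and choose $N$ with $v\in W_N$.
Delete $\pm p$ from the domain of $v$ and $\pm q$ from its range, and renumber
both sets, preserving order and signs. This gives an element $v'\in W_{N-1}$.
We claim that
\begin{equation}\label{eq:delete}
\ell(v)\ge\ell(v')+p+q-k_0.
\end{equation}
The positive roots that do not involve $t_p$ contribute exactly $\ell(v')$ to
$\ell(v)$. Consider the roots $t_p-t_j$ with $0<|j|\le N$ and $j\ne\pm p$.
Exactly $N+p-2$ of them are positive, namely those with $j<p$. Exactly $N-q$ of
them have a positive image, namely those with $v(j)<-q$. So at least $p+q-2$ of
them are positive roots made negative. In types $\mathrm{B,C}$ the root
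$\kappa t_p$ contributes one more. This proves \eqref{eq:delete}.

For $k<n$, the renumbering either leaves $p_k$ unchanged or replaces it with
$p_k-1\ge p\ge n$. In the same way $|v(p_k)|$ is unchanged or remains at least
$n$. So the renumbered positions are admissible for $v'$. By induction and
\eqref{eq:delete},
\[
\ell(v)\ge d_{n-1}+2n-k_0=d_n.
\]
If equality holds, then $p=q=n$ and $\ell(v')=d_{n-1}$. By induction
$v'\in W_{n-1}$, and for $k_0\le k<n$ the renumbered position is $k$ and
$v'(k)=-k$. The element $v$ is obtained from $v'$ by inserting the entry $-n$
in position $n$, which proves the last assertion.
\end{proof}

\end{document}
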